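# A short proof of the Bauer–Catanese–Di Scala theorem on higher-dimensional lemniscates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Catanese and Di Scala proved that the product of the squared distances to finitely many non-coplanar points of $\mathbb R^N$ has only isolated critical points, each with at least $N-1$ positive Hessian eigenvalues. Their proofs of isolatedness use an analytic Morse lemma, followed by either the Morse theory of level sets or the solution of Plateau's problem. We give a one-page proof whose only outside ingredient is the weak Nullstellensatz. A variant gives a short proof of the Enciso–Peralta-Salas finiteness theorem for point charges, and extends it to all dimensions and all positive rational exponents.

## 1. Introduction

Let $w_1,\dots,w_r\in\mathbb R^N$ be distinct, and put
$$F(x)=\prod_{k=1}^r|x-w_k|^2,\qquad f=\log F .$$
Near $w_k$ we have $F(x)=c_k|x-w_k|^2+O(|x-w_k|^3)$ with $c_k>0$. So the $w_k$, which are the absolute minima of $F$, are nondegenerate. Away from the $w_k$, the functions $F$ and $f$ have the same critical points, and at these points $\operatorname{Hess}F=F\operatorname{Hess}f$.

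**Theorem 1** (Bauer–Catanese–Di Scala [2]). *Suppose that $w_1,\dots,w_r$ do not lie in an affine plane.*

* **(a)** *At every critical point of $F$ or $f$, the Hessian has at least $N-1$ positive eigenvalues. In particular its index is $0$ or $1$.*
* **(b)** *The critical points are finite in number, hence isolated.*

This is the main theorem of [2]. We also prove its companion.

**Theorem 2** ([2]).

* **(a)** *In the setting of Theorem 1, suppose that $F$ is a Morse function with $h$ local minima besides its $r$ absolute minima. Then it has exactly $r+h-1$ other critical points, all of index $1$.*
* **(b)** *For every $m\ge2$ there are $3m$ non-coplanar points in $\mathbb R^3$ for which $F$ is a Morse function and $h\ge m$.*

### Previous proofs

The only proofs of Theorem 1 that I know are those in [2]. There, (a) comes from the Levi form of $f$ for a suitably chosen complex structure, with an extra step for odd $N$.

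The hard part is (b). The authors combine (a), an analytic Morse lemma for degenerate critical points, and compactness of the critical set. They conclude that non-isolated critical points would form embedded circles of minima. They then exclude such circles in two ways. One follows the first Betti number of the level sets of $f$ through the critical values. The other spans the circle by Douglas's minimal disc and applies the maximum principle.

The closest later work is by Enciso and Peralta-Salas [3]. They proved finiteness for the Coulomb potential of charges of one sign in $\mathbb R^3$, answering a question of Morse and Cairns [5]. They extract a Nash arc of critical points, normalize its projective Zariski closure, and map the resulting compact Riemann surface to a quadric. They then estimate pole orders in four cases, one of which uses that the dimension is three. Their theorem does not include Theorem 1.

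### What is new

The main contribution is the proof of Theorem 1(b). It rests on the inequality
$$2\,|\operatorname{Im}z|^2\,|S(z)|\le r,\qquad S(z)=\sum_k\frac1{(z-w_k)\cdot(z-w_k)},$$
which holds at every *complex* critical point $z$ of $f$. The proof needs no normal forms, topology, minimal surfaces or algebraic curves. It uses neither part (a) nor the non-coplanarity hypothesis.

Our proof of Theorem 1(a) is the Levi form computation of [2] with the complex structures removed. The proof of Theorem 2 follows the ideas of [2]. Section 5, which is not needed for Theorems 1 and 2, extends the qualitative result of [3].

Two debts should be recorded. The paper [3] already complexifies the equations, controls the poles of an analogue of $S$, and in one local case pairs the equations with the imaginary part of a point. Lemma 3 below is classical, and we prove it by Amitsur's countability trick [1].

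## 2. Proof of Theorem 1(a)

Let $x\ne w_1,\dots,w_r$ and put $u_k=(x-w_k)/|x-w_k|$. Then
$$\nabla f(x)=2\sum_k\frac{x-w_k}{|x-w_k|^2},\qquad 
\operatorname{Hess}f(x)=2\sum_k\frac{I-2u_ku_k^{T}}{|x-w_k|^2}.\tag{1}$$
Let $\lambda_1\le\lambda_2$ be the two smallest eigenvalues of the Hessian, with orthonormal eigenvectors $e_1,e_2$. By (1),
$$\lambda_1+\lambda_2=4\sum_k\frac{1-(u_k\cdot e_1)^2-(u_k\cdot e_2)^2}{|x-w_k|^2}.$$
Each term is nonnegative, and the $k$-th term vanishes only if $w_k$ lies in the plane $x+\mathbb Re_1+\mathbb Re_2$. Some $w_k$ does not lie in this plane. Hence $\lambda_1+\lambda_2>0$, and so $\lambda_2>0$. ∎

## 3. Proof of Theorem 1(b)

An *algebraic set* is the common zero set in $\mathbb C^n$ of finitely many polynomials. The weak Nullstellensatz says that polynomials with no common zero in $\mathbb C^n$ generate the unit ideal.

**Lemma 3.** *If a polynomial $g$ omits uncountably many complex values on an algebraic set $V$, then it takes only finitely many values on $V$.*

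*Proof.* For each omitted value $c$, the Nullstellensatz gives a polynomial $p_c$ with $(g-c)p_c=1$ on $V$. The space of polynomials has a countable basis, so the uncountable family $(p_c)$ is linearly dependent. Thus $\sum_{j=1}^\ell b_j/(g-c_j)=0$ on $V$, for some $\ell\ge1$, distinct $c_j$ and nonzero $b_j$. The rational function $\sum_j b_j/(T-c_j)$ has a pole at $c_1$, so it is nonzero and has finitely many zeros. Every value of $g$ on $V$ is one of them. ∎

Extend the dot product *bilinearly* to $\mathbb C^N$. For $z=x+iy$ with $x,y\in\mathbb R^N$, put
$$q_k=(z-w_k)\cdot(z-w_k)=|x-w_k|^2-|y|^2+2i\,y\cdot(x-w_k).\tag{2}$$
Let $V$ be the algebraic set of all $(z,t)\in\mathbb C^N\times\mathbb C^r$ such that
$$t_kq_k=1\quad(1\le k\le r),\qquad \sum_k t_k(z-w_k)=0,\tag{3}$$
and let $S=t_1+\dots+t_r$. By (1), each real critical point $x$ of $f$ gives a point of $V$ with $z=x$ and $S>0$. So it suffices to show that only finitely many $z$ occur at points of $V$ where $S\ne0$.

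**Step 1: the inequality.** By (2), $2y\cdot(z-w_k)=\operatorname{Im}q_k+2i|y|^2$. Taking the dot product of the last equation in (3) with $2y$ therefore gives
$$\sum_k\frac{\operatorname{Im}q_k}{q_k}+2i|y|^2S=0 .$$
Each fraction has modulus at most $1$. Hence
$$2|y|^2\,|S|\le r\quad\text{on }V.\tag{4}$$

**Step 2: $S$ is bounded on $V$.** Suppose that $|S|\to\infty$ along a sequence in $V$. Then $y\to0$ by (4). After passing to a subsequence and renumbering, $|t_1|\to\infty$, that is, $q_1\to0$. The real part of (2) now gives $z\to w_1$.

Hence $t_k\to|w_1-w_k|^{-2}$ for $k\ne1$, and the vector
$$v=t_1(z-w_1)=-\sum_{k\ne1}t_k(z-w_k)$$
stays bounded. But $v\cdot v=t_1^2q_1=t_1$ is unbounded, a contradiction.

**Step 3: conclusion.** By Step 2 and Lemma 3, $S$ takes finitely many values on $V$. Let $s$ be a nonzero one. On the algebraic set $V\cap\{S=s\}$, each coordinate $z_j$ has bounded imaginary part, by (4). By Lemma 3 again, each $z_j$ takes finitely many values there. ∎

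This completes the proof of Theorem 1.

*Remark.* The set $V$ itself can be infinite. For the four points $(0,0,\pm1)$ and $(0,0,\pm2)$, every $z=(z_1,z_2,0)$ with $z_1^2+z_2^2=-5/2$ gives a solution of (3), with $S=0$.

## 4. Proof of Theorem 2

**(a)** We use the Poincaré–Hopf theorem for a ball [4, §6]: if a smooth vector field points outward along the boundary and has only nondegenerate zeros, then the signs of its Jacobian determinants at the zeros add up to $1$.

By (1), $x\cdot\nabla F(x)>0$ when $|x|>\max_k|w_k|$. So the theorem applies to $\nabla F$ on a large ball, which contains all the critical points. By Theorem 1(a), these consist of $r+h$ minima, with sign $+1$, and some number $\sigma$ of points of index $1$, with sign $-1$. Thus $r+h-\sigma=1$.

**(b)** We use the stacked triangles of [2], with an explicit polynomial. Let
$$Q(\tau)=\prod_{n=1}^m(\tau-n),\qquad P=1+Q^2 .$$
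The polynomial $P$ has no real roots, while $P'=2QQ'$ has only real roots by Rolle's theorem. So $P$ has $2m$ distinct roots $\xi_j\pm i\eta_j$, with $\eta_j>0$ and $1\le j\le m$.

In $\mathbb R^3=\mathbb C\times\mathbb R$, take the $3m$ distinct points $(\omega\eta_j,\xi_j)$ with $\omega^3=1$. On the vertical axis,
$$F(0,\tau)=\prod_j\big((\tau-\xi_j)^2+\eta_j^2\big)^3=P(\tau)^3 .$$
This function of $\tau$ has nondegenerate minima at $1,\dots,m$. If all the $\xi_j$ were equal, it would have only one minimum. Hence the triangles do not all have the same height, and the points are not coplanar.

The function $F$ is invariant under rotation by $2\pi/3$ about the axis. So for $n=1,\dots,m$ the point $(0,n)$ is critical, with Hessian of the form $\operatorname{diag}(\lambda,\lambda,\mu)$ and $\mu>0$. Theorem 1(a) forces $\lambda>0$. We have found $m$ nondegenerate local minima with $F>0$. They persist, as does non-coplanarity, when the last point $w_r$ is moved slightly.

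It remains to make $F$ a Morse function by such a move. This is a standard argument [5, §6]. Consider $\Phi(x,w_r)=\nabla f(x)$ on the open set where $x,w_1,\dots,w_r$ are distinct. Its derivative with respect to $w_r$ is
$$-2\,\frac{I-2u_ru_r^T}{|x-w_r|^2},$$
a nonzero multiple of a reflection. So $\Phi^{-1}(0)$ is a smooth manifold. The regular values of its projection $(x,w_r)\mapsto w_r$ are exactly the $w_r$ for which $f$ has only nondegenerate critical points. By Sard's theorem [4, §3], almost every $w_r$ is a regular value. ∎

## 5. A supplement: point charges in any dimension

For other potentials, an orthogonal projection takes the place of inequality (4).

**Theorem 4.** *Let $w_1,\dots,w_r\in\mathbb R^N$ be distinct, let $a_1,\dots,a_r$ be nonzero real numbers, and let $\alpha\ge0$ be rational. Put*
$$U(x)=\sum_k a_k|x-w_k|^{-\alpha}\ \text{ if }\alpha>0,\qquad U(x)=\sum_k a_k\log|x-w_k|\ \text{ if }\alpha=0 .$$
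*Then $U$ has only finitely many critical points at which $\sum_k a_k|x-w_k|^{-\alpha-2}\ne0$. In particular, if the $a_k$ all have the same sign, then $U$ has finitely many critical points.*

The case $N=3$, $\alpha=1$ is due to Enciso and Peralta-Salas [3, Theorem 1.1]. They also prove an explicit bound, which we do not reprove. The splitting of the indices below parallels theirs.

*Proof.* Write $1+\alpha/2=p/d$ with positive integers $p,d$. Let $V$ now be the algebraic set defined by
$$(t_k/a_k)^d\,q_k^{\,p}=1\quad(1\le k\le r),\qquad\sum_kt_k(z-w_k)=0,$$
and let $S=\sum_k t_k$. On $V$ we have
$$|t_k|=|a_k|\,|q_k|^{-1-\alpha/2},\qquad Sz=\sum_kt_kw_k.\tag{5}$$
Each critical point $x$ of $U$ gives a point of $V$ with $z=x$ and $t_k=a_k|x-w_k|^{-\alpha-2}$. It suffices to show that $S$ and $Sz$ are bounded on $V$. By Lemma 3 they then take finitely many values, and so does $z=(Sz)/S$ where $S\ne0$.

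Suppose that $|S|+|Sz|\to\infty$ along a sequence in $V$, where $|\cdot|$ is the Hermitian norm. Pass to a subsequence on which each $t_k$ either stays bounded or tends to infinity. Let $J$ be the set of indices of the second kind. By (5), $J$ is nonempty and $q_j\to0$ for $j\in J$. Renumber and translate so that $1\in J$ and $w_1=0$. This preserves the condition $|S|+|Sz|\to\infty$.

Let $L\subset\mathbb R^N$ be the linear span of the $w_j$ with $j\in J$. Write each vector as $z=z'+z''$ according to the complexified splitting $L\oplus L^\perp$. For $j\in J$,
$$2z'\cdot w_j=|w_j|^2+q_1-q_j\longrightarrow|w_j|^2 .$$
These $w_j$ span $L$ and the limits are real, so $z'$ converges to a *real* vector $c$. Also, by (5),
$$Sz''=\sum_{k\notin J}t_kw_k''$$
is bounded. Hence $|Sz|=O(|S|+1)$, which forces $|S|\to\infty$ and therefore $z''\to0$.

Thus $z\to c$, and $|c|^2=\lim q_1=0$. In other words, $z\to w_1$. As in Step 2 of Section 3, the vector $v=t_1(z-w_1)=-\sum_{k\ne1}t_k(z-w_k)$ then stays bounded. But $|v\cdot v|=a_1^2\,|q_1|^{-1-\alpha}\to\infty$, a contradiction. ∎
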